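# Link removal in weighted random graphs with exactly prescribed strengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The percolation transitions of the weighted random graph were derived for identical vertices and independent weights. We determine them for the uniform ensemble of weighted networks with an exactly prescribed strength sequence, in which the weights are dependent. For weak link removal we allow any heterogeneity, any density up to a stretched exponential, and any threshold. Once the single strongest vertex is set aside, the surviving links can be coupled with independent ones, and the largest component has an explicit size. That vertex cannot be included in general. We also locate a transition under strong link removal, which occurs when the weights are large. Percolation is thus the same under hard and soft strength constraints, although the two ensembles are not equivalent.

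---

The weighted random graph (WRG) [1] gives each pair of $N$ vertices an independent geometric weight. Deleting the links below or above a threshold leaves an Erdős–Rényi graph, so the largest connected component (LCC) can be computed. This provides a baseline for link removal experiments on real networks [2]. Real strengths are very heterogeneous, however, and a fair baseline should preserve them. One may preserve them on average, which keeps the weights independent (the canonical ensemble [3]), or exactly (the microcanonical ensemble).

Thresholding the canonical ensemble gives independent edges, for which percolation is well understood [4,5]. The microcanonical ensemble is usually explored by sampling [6], and it is not equivalent to the canonical one [7]. Giant components under hard constraints have been analysed for unweighted graphs [8,9]. For weighted graphs there are enumeration formulas for sparse or equal strengths [10,11].

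The closest structural results concern matrices with given margins. Barvinok [12,13] and Lyu and Mukherjee [14] transfer events from the canonical ensemble at a cost $e^{O(N\ln N)}$. They obtain the sums over large blocks and, for bounded mean weights, the law of one entry. Small submatrices and the largest entry of a doubly stochastic matrix are treated in [15]. Such a transfer cannot reach percolation: near the transition only $O(N)$ links survive, and an atypical LCC can have canonical probability $e^{-O(N)}$. To our knowledge, link removal has not been solved under hard strength constraints. We solve it by trading each surviving link for several lighter ones, which are numerous enough for the transfer to apply.

Let $\Omega(u)$ be the set of symmetric nonnegative integer matrices $W=(w_{ij})$ with zero diagonal and row sums $u$, and let $Z(u)=|\Omega(u)|$. Fix strengths $s_1\ge\dots\ge s_N\ge1$ with even total $T$. We assume throughout that $s_1<T/2$ (equality allows only a star) and that $\ln T\le N^{1/50}$. We write $P$ and $\mathbb E$ for the uniform law on $\Omega(s)$ and its expectation.

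The canonical law $Q$ has independent weights with $Q(w_{ij}\ge h)=(y_iy_j)^h$. Here $y$ is the unique positive solution [16], with $y_iy_j<1$ for $i\neq j$, of

$$\sum_{j\ne i}\frac{y_iy_j}{1-y_iy_j}=s_i. \tag{1}$$

Subtracting two of these equations shows that $y_1\ge\dots\ge y_N$. Hence $y_i<1$ on $V=\{2,\dots,N\}$. For a threshold $t$, which may depend on $N$, put

$$x_i=y_i^t,\qquad X=\sum_{i\in V}x_i,\qquad \mu_i=x_iX. \tag{2}$$

Weak link removal leaves the graph $G$ of pairs in $V$ with $w_{ij}\ge t$. Its canonical version $\hat G$ has independent edges with probabilities $x_ix_j$. Let $\Delta_i$ count the pairs at $i$ on which $G$ and $\hat G$ differ. Our first two results are the following.

**(A)** *For every $t\ge2$ there is a coupling of $G$ and $\hat G$ such that, for an absolute constant $C$,*

$$\mathbb E\sum_{i\in V}\min\Big\{1,\frac{\Delta_i}{1+\mu_i}\Big\}\le CN^{49/50}. \tag{3}$$

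**(B)** *For every $t\ge2$, the LCC of $G$ has $NS_t^++o(N)$ vertices in probability, where*

$$S_t^+=\frac1N\sum_{i\in V}\big(1-e^{-q\mu_i}\big),\qquad q=\sum_{i\in V}\frac{x_i}{X}\big(1-e^{-q\mu_i}\big), \tag{4}$$

*and $q$ is the largest root in $[0,1]$. If $s_1-s_2=o(Nt)$, the same holds with vertex $1$ included.*

The root $q$ is positive exactly when $\sum_{i\in V}y_i^{2t}>1$. For equal strengths, with $p=y_i^2$, eq. (4) reduces asymptotically to the equation of [1], with critical weight $-\ln N/\ln p$.

Neither restriction can be dropped. If $t=1$ and all $s_i=1$, then $W$ is a perfect matching, while $\hat G$ has about $N/e$ isolated vertices. If $t=2$, $s_1=2N-4$ and all other strengths equal $2$, then the LCC including vertex $1$ has $N-2$ vertices. The canonical value is about $4N/9$, and $S_2^+\to0$.

Strong link removal leaves the graph of all pairs with $1\le w_{ij}\le t$. Put $\theta_i=-\ln y_i$ and $\lambda_i=Nt\theta_i$.

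**(C)** *Suppose that $\lambda_N\le C_0$ for a constant $C_0$. Then this graph can be coupled, up to $O(N^{49/50})$ edges in expectation, with the graph on $V$ whose edges are independent with probabilities $(\lambda_i+\lambda_j)/N$. Suppose also that the empirical law of the $\lambda_i$ converges, and write $\langle\cdot\rangle$ for averages in the limit. Then the fraction of vertices in the LCC converges in probability to $S^-$, where $(S^-,\sigma)$ is the largest solution of*

$$S^-=\big\langle1-e^{-\lambda S^--\sigma}\big\rangle,\qquad \sigma=\big\langle\lambda\,(1-e^{-\lambda S^--\sigma})\big\rangle. \tag{5}$$

*Moreover, $S^->0$ if and only if $\langle\lambda\rangle+\sqrt{\langle\lambda^2\rangle}>1$.*

For equal strengths $s$ the critical weight is about $s/N^2$. The absence of a transition under strong link removal reported in [1] is therefore confined to mean weights much smaller than $N$.

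In the proofs $N$ is large, $M=\lceil N^{1/50}\rceil$ and $\delta=1/M$. Constants $C$ may change from line to line. We say that an event holds *overwhelmingly* if its failure probability is smaller than every power of $1/N$.

We begin by extending Barvinok's transfer bound to symmetric matrices:

$$P(\mathcal A)\le e^{D}Q(\mathcal A)\quad\text{for every event }\mathcal A,\qquad D=C_1N\ln T. \tag{6}$$

We take the constant $C_1\ge2$, so that $2N\ln N\le D\le CN/\delta$.

Put $z_{ij}=y_iy_j/(1-y_iy_j)$ and $g(z)=(z+1)\ln(z+1)-z\ln z$. Every $W\in\Omega(s)$ has canonical probability $e^{-\mathcal H}$, where $\mathcal H=\sum_{i<j}g(z_{ij})$. So it suffices to show that $Z(s)\ge e^{\mathcal H-D}$.

Theorem 1.3 of [12] concerns nonnegative integer tables with positive margins $r_i,c_j$ of total $n$ and a prescribed set of allowed cells. It states that their number is at least $n^{-\gamma(\#\text{rows}+\#\text{columns})}$, with $\gamma$ absolute, times

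$$\inf\ \prod_ia_i^{-r_i}\prod_jb_j^{-c_j}\prod_{\text{allowed }ij}(1-a_ib_j)^{-1}.$$

The infimum is over positive $a,b$ with $a_ib_j<1$ on allowed cells. Since $e^{g(z)}=\inf_{0<\zeta<1}\zeta^{-z}/(1-\zeta)$, it is at least $\exp\sum g(z'_{ij})$ for any nonnegative real table $z'$ with these margins and cells.

Take the triangular table $(z_{ij})_{i<j}$. Raise the entries $(i,N)$ to make rows $2,\dots,N-1$ have integer sums. Then raise the entries $(1,j)$ to do the same for columns $2,\dots,N-1$, and finally raise $(1,N)$ to fix row $1$. All margins are now integers, and the total increase is below $2N$. As $g$ is increasing, we obtain $Z(s')\ge e^{\mathcal H}T^{-CN}$ for some $s'\ge s$ with $\sum_i(s_i'-s_i)<4N$.

Any graph in $\Omega(s')$ can be repaired into one in $\Omega(s)$. First delete units of weight until no vertex has an excess. Then add units between vertices with a deficit. If a single such vertex $i$ remains, its deficit is even, and some link $kl$ avoids $i$ because $s_i<T/2$. Replace a unit on $kl$ by units on $ik$ and $il$, and repeat. At most $10N$ unit changes are made, so $Z(s')\le N^{CN}Z(s)$. This proves (6).

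We use (6) through Bernstein's inequality. Let $\Phi$ be a sum of $[0,1]$-valued functions of distinct weights, with canonical mean $\bar\Phi$, and let $0<\tau\le1$. Then

$$|\Phi-\bar\Phi|\le\tau\bar\Phi+CD/\tau \tag{7}$$

fails with $Q$-probability at most $e^{-3D}$. Hence (7) holds simultaneously for any $e^D$ such sums, except with $P$-probability $e^{-D}$.

Two exact properties of $Z$ control individual vertices. Expressing probabilities as ratios of counts is a standard device for unweighted graphs [17]. Here, if $F$ is a weighted graph with strengths $v$, subtracting $F$ gives

$$P(W\ge F)=Z(s-v)/Z(s). \tag{8}$$

Likewise $Z(u-h\mathbf e_i-h\mathbf e_j)\le Z(u)$ for $i\neq j$, where $\mathbf e_i$ is a unit vector. The second property is the classical Schur concavity of such counts:

$$Z(u)\le Z(u+h\mathbf e_i-h\mathbf e_j)\qquad\text{if }u_j-u_i\ge h\ge0. \tag{9}$$

To see it, fix $w_{ij}$ and all weights away from $i$ and $j$. This fixes $c_k=w_{ik}+w_{jk}$ for every other $k$. The number of completions is a coefficient of $\prod_k(1+\zeta+\dots+\zeta^{c_k})$. This polynomial is symmetric and unimodal, and the change in (9) does not move the coefficient away from the centre.

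Call a pair an *$h$-link* if its weight is at least $h$. Let $J\subseteq V\setminus\{i\}$, let $d$ count the $h$-links from $i$ to $J$, and let $\bar m$ be the canonical mean number of $h$-links inside $J$. Suppose that $n\le N$, and that some $j\notin J\cup\{i\}$ has $s_j\ge s_i-nh$. We claim that

$$P\big(d\ge2n+C\sqrt{\bar m+D}\big)\le2\cdot4^{-n}. \tag{10}$$

For distinct $k_1,\dots,k_{2n}\in J$ and $v=h\sum_l\mathbf e_{k_l}$, the two properties give

$$Z(s-2nh\,\mathbf e_i-v)\le Z(s-nh\,\mathbf e_i-nh\,\mathbf e_j-v)\le Z(s-v).$$

By (8), the star from $i$ to these vertices is no more likely to consist of $h$-links than the matching $k_1k_2,k_3k_4,\dots$. So the factorial moment $\mathbb E(d)_{2n}$ is at most the $n$th moment of twice the number of $h$-links in $J$. By (7) this is at most $(4\bar m+CD)^n+N^{2n}e^{-D}$, and Markov's inequality gives (10).

Write $Y_h(J)=\sum_{k\in J}y_k^h$ and $Y_h=Y_h(V)$. Taking $j=1$ and $n=\lceil\ln^2N\rceil$ in (10), we see that overwhelmingly

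$$\text{every }i\in V\text{ has at most }C(Y_h+\sqrt D)\text{ $h$-links in }V. \tag{11}$$

Next we set up the switching that trades a heavy link for lighter ones. Split $V$ into its $M$ residue classes modulo $M$. Since $y_i$ is monotone, each class $K$ satisfies $|Y_h(K)-\delta Y_h|\le1$. Let the *reservoir* $R$ be the union of six cyclically consecutive classes $R_1,R_1',R_2,R_2',R_3,R_3'$, and put $U=V\setminus R$.

Take positive integers $h_1,\dots,h_m$ with $m\le3$ and sum $h$. For $i\in U$, let $A_{il}$ and $A'_{il}$ count the $h_l$-links from $i$ to $R_l$ and to $R_l'$. Let $B_l$ count the $h_l$-links between $R_l$ and $R_l'$. Write $E_{ij}$ for the graph with one unit of weight on $ij$.

For distinct $i,j\in U$ and any $k_l\in R_l$, $k_l'\in R_l'$, the map

$$W\mapsto W+hE_{ij}+\sum_lh_l\big(E_{k_lk_l'}-E_{ik_l}-E_{jk_l'}\big)$$

preserves all strengths. It is a bijection from the graphs in which all $ik_l$ and $jk_l'$ are $h_l$-links to those in which $w_{ij}\ge h$ and all $k_lk_l'$ are $h_l$-links. Summing over the $k_l,k_l'$ gives, for every function $f$ of the weights inside $U$,

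$$\mathbb E\Big[f(W+hE_{ij})\prod_lA_{il}A'_{jl}\Big]=\mathbb E\Big[f(W)\,\mathbf 1\{w_{ij}\ge h\}\prod_lB_l\Big]. \tag{12}$$

Put $\hat A_{il}=A_{il}/Y_{h_l}(R_l)$ and $\xi_i=\prod_l\hat A_{il}$, and define the primed quantities in the same way. Let $\mathcal F_{ij}$ be generated by the weights inside $U$ other than $w_{ij}$. Suppose that all the normalizers are at least $1$. Suppose also that, overwhelmingly, each $B_l$ is within a factor $1+O(\tau)$ of its canonical mean $Y_{h_l}(R_l)Y_{h_l}(R_l')$, where $\tau=o(1)$. Applying (12) to $\mathcal F_{ij}$-measurable indicators $f$ gives

$$\mathbb E\big|P(w_{ij}\ge h\mid\mathcal F_{ij})-(y_iy_j)^h\big|\le C\,\mathbb E\big|\xi_i\xi_j'-(y_iy_j)^h\big|+C\tau(y_iy_j)^h+N^{-10}. \tag{13}$$

Bounds of this kind produce couplings. Consider a graph on $V$ in which the presence of $ij$ is determined by $w_{ij}$, and target probabilities $p_{ij}$. Let $\varepsilon_{ij}=\mathbb E|P(ij\text{ present}\mid\mathcal F_{ij})-p_{ij}|$ if $i,j\in U$, and $\varepsilon_{ij}=0$ otherwise. Let $\bar\varepsilon_{ij}$ be its average over the $M$ choices of $R$.

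Choose $R$ at random. Reveal the pairs in $U$ one at a time, using one uniform variable per pair for both this graph and the graph with independent edges. Conditioning only on earlier pairs cannot increase the $L^1$ error, so the graphs differ at $ij$ with probability at most $\varepsilon_{ij}$. Complete the two graphs independently. A given pair meets $R$ with probability at most $12\delta$, and hence $P(ij\text{ present})\le p_{ij}+2\bar\varepsilon_{ij}$. Therefore

$$P(\text{the graphs differ at }ij)\le2\bar\varepsilon_{ij}+24\delta p_{ij}. \tag{14}$$

We can now prove (A). Put $a=\lfloor t/2\rfloor\ge t/3$. Suppose first that $Y_a<\delta^{-6}\sqrt N$. We show that both graphs then have $O(\delta N)$ non-isolated vertices in expectation, so that any coupling works. For $\hat G$ this follows from

$$\sum_i\min\{1,\mu_i\}\le\sum_i\sqrt{\mu_i}\le Y_a^{3/2}\le\delta N.$$

For $G$, eqs. (7) and (11) show that overwhelmingly $V$ contains at most $CN\delta^{-12}$ $a$-links, with at most $C\delta^{-6}\sqrt N$ at any vertex. Call a vertex *low* if it has at most $\Theta=\delta^{-13}$ of them. All but $C\delta N$ vertices are low.

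Let $\Lambda$ count the ordered pairs $(i,j)$ with $i$ low and $ij\in G$. Given two disjoint such pairs $(i,j)$ and $(k,l)$, move weight $a$ from $ij$ and $kl$ to $ik$ and $jl$. This is injective for fixed $i,j,k,l$. It creates a four-cycle of $a$-links in which the adjacent vertices $i,k$ have at most $\Theta+1$ $a$-links each. Any graph has at most $N(\Theta+1)^3$ such labelled cycles. Adding the pairs that intersect, we get

$$\mathbb E\Lambda^2\le N(\Theta+1)^3+CN^{3/2}\delta^{-18}\le C\delta^2N^2.$$

So $\mathbb E\Lambda\le C\delta N$, as required.

Suppose instead that $Y_a\ge\delta^{-6}\sqrt N$. Use (13) with $(h_l)=(a,a)$ for even $t$ and $(h_l)=(a,a,1)$ for odd $t$. Every normalizer is at least $\delta Y_{h_l}/2\ge\delta Y_a/2$. By (7), the hypothesis on the $B_l$ holds with $\tau=\delta$.

Let $\omega_i$ be the largest of the numbers $(|\hat A_{il}-y_i^{h_l}|-\delta y_i^{h_l})_+$ and their primed versions. Apply (7) to $\sum_{i\in J}A_{il}$ for all $J\subseteq U$, and take for $J$ the vertices that deviate upwards, or those that deviate downwards. Except with probability $O(e^{-D})$, this gives

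$$\sum_{i\in U}\omega_i\le\frac{CN}{\delta^3Y_a}. \tag{15}$$

By (11), overwhelmingly every $\hat A_{il}$ and $\hat A'_{il}$ is at most $C/\delta$. Let $\beta_i\le C/\delta$ be any number that bounds $2y_i^a$ and, overwhelmingly, the factors at $i$ with $l=1,2$. Comparing the products one factor at a time gives

$$|\xi_i-x_i|+|\xi_i'-x_i|\le C\delta x_i+C\beta_i\omega_i/\delta. \tag{16}$$

Put $X_*=X+\sqrt N$. By (15), the sum of (16) over $i$ is overwhelmingly at most $C\delta X_*$. Since

$$|\xi_i\xi_j'-x_ix_j|\le|\xi_i-x_i|\,\xi_j'+x_i|\xi_j'-x_j|,$$

eq. (13) yields

$$\sum_j\varepsilon_{ij}\le C\delta x_iX_*+C\delta^{-1}\beta_iX_*\,\mathbb E\omega_i+CN^{-9}. \tag{17}$$

Sum this over $i$ with $\beta_i=C/\delta$, and use (14) and (15). The result is

$$\mathbb E|G\triangle\hat G|\le C\delta X_*^2. \tag{18}$$

This proves (A) when $X\le\sqrt N$.

When $X>\sqrt N$ we need smaller $\beta_i$ for the vertices with $\mu_i<\delta^{-6}$. These form a final interval of $V$, on which $y_i^a\le x_i^{1/3}\le\delta^{-2}N^{-1/6}\le\delta^5$. Discard its first $\lfloor\delta N\rfloor$ vertices, or all of it if it is shorter. This costs at most $\delta N$ in (3).

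Let $i\in U$ be a remaining vertex of the interval, and let $J$ be the set of discarded vertices in $U$. Then $|J|\ge\delta N/2$, and $s_j\ge s_i$ for $j\in J$. Take $n=\lceil\ln^2N\rceil$ distinct vertices in $J$ and $n$ distinct vertices in $R_1$. By (8) and $n$ applications of (9), a matching between them is at least as likely to consist of $a$-links as the star from $i$ to the latter vertices. Hence

$$(|J|)_n\,\mathbb E(A_{i1})_n\le\mathbb E\Big(\sum_{j\in J}A_{j1}\Big)^n.$$

By (15), the average of $\hat A_{j1}$ over $J$ is at most $C\delta^5$, except with probability $O(e^{-D})$. Markov's inequality then gives $\hat A_{i1}\le C\delta^5$ overwhelmingly. The other three factors with $l=1,2$ are treated identically, so we may take $\beta_i=C\delta^5$.

Thus $\beta_i/(1+\mu_i)\le C\delta^5$ for every vertex not discarded. Divide (17) by $1+\mu_i$ and sum, using $X_*\le2X\le2Y_a$ and (15). The total is at most $C\delta N$, and (14) completes the proof of (A).

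To deduce (B) it suffices to argue along subsequences. If $Y_a<\delta^{-6}\sqrt N$, or if $X^2=o(N)$, the estimates above show that all but $o(N)$ vertices are isolated in $G$ and have $\mu_i<1$. Then $S_t^+\to0$ and the first assertion of (B) holds. So assume that (18) holds and that $X^2\ge cN$ for a constant $c>0$.

The *volume* of a set is the sum of its $\mu_i$, so $V$ has volume $X^2$. We may assume that the empirical law of the $\mu_i$ converges to $\nu$ on $[0,\infty]$, and that their volume-weighted law converges to $\nu^*$. Consider the branching process in which an individual of type $\mu$ has Poisson$(\mu)$ children, with independent types of law $\nu^*$. Let $q_\infty$ and $S_\infty$ be its survival probabilities for a root of law $\nu^*$ and $\nu$ respectively.

The function $u^{-1}\int(1-e^{-u\mu})\,d\nu^*$ is strictly decreasing unless it vanishes, so the root $q$ of (4) converges to $q_\infty$. If $\nu$ has mass at infinity, then $X^2/N\to\infty$, $\nu^*$ is concentrated at infinity, and $q_\infty=1$. In all cases, therefore, $S_t^+\to S_\infty$.

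Call a component *large* if the sum of $1+\mu_i$ over it is at least $L$, and *small* otherwise. Explore $\hat G$ from a vertex until this sum reaches $L$. The exploration agrees with the corresponding finite-$N$ branching process except with probability $O(L^2/X)$. Indeed, Poisson approximation at $i$ costs at most $\sum_j(x_ix_j)^2\le\mu_i^2/X$, and repeated vertices cost $O(L^2/X^2)$ in total.

Let $\mathcal L$ be the union of the large components of $\hat G$. Changing one edge changes $|\mathcal L|$ and its volume by at most $2L$, and has no effect unless an endpoint has $\mu_i<L$. By the Efron–Stein inequality the two variances are $O(L^3N)$ and $O(L^2X^2)$. So if $L\le\delta^{-1/4}$ tends to infinity slowly enough, then in probability

$$|\mathcal L|=(S_\infty+o(1))N,\qquad \operatorname{vol}\mathcal L=(q_\infty+o(1))X^2. \tag{19}$$

A small component of $\hat G$ on which all $\Delta_i$ vanish is also a component of $G$. By (A), the other small components contain $O(L^2\delta N)=o(N)$ vertices in expectation. This proves the upper bound in (B), and settles the case $q_\infty=0$.

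For the lower bound we sprinkle edges and count the possible deletions, as in [5,18]. Fix a small $\alpha>0$. Realize inside $\hat G$ two independent graphs $\hat G_1$ and $\hat G_2$, with edge probabilities $(1-\alpha)x_ix_j$ and $\alpha x_ix_j$. As in (19), the large components of $\hat G_1$ have total volume $(q_\alpha+o(1))X^2$, where $q_\alpha\to q_\infty$ as $\alpha\to0$. By (18), with high probability $G$ omits at most $\sqrt\delta X^2$ edges of $\hat G$.

With high probability $\hat G_1$ has at most $X^2$ edges, so there are $e^{o(X^2)}$ ways to delete that many. Each way lowers the volume in large components by at most $2L\sqrt\delta X^2=o(X^2)$. It leaves at most $(N+X^2)/L=o(X^2)$ large components, which can be split into two groups in $e^{o(X^2)}$ ways.

If both groups have volume at least $\alpha X^2$, then $\hat G_2$ has at least $\alpha^3X^2/2$ edges between them, except with probability $e^{-\alpha^3X^2/8}$. With high probability this holds for all choices at once, and then one of these edges lies in $G$. So $G\cap\hat G$ has a component of volume at least $(q_\alpha-3\alpha-o(1))X^2$. Letting $\alpha\to0$, we find a component $\mathcal C\subseteq\mathcal L$ of $G\cap\hat G$ such that $I=\mathcal L\setminus\mathcal C$ has volume $o(X^2)$.

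It remains to show that $|I|=o(N)$. Let $d_i$ be the degree of $i$ in $\hat G$, and $d_i(J)$ its degree into a set $J$. For fixed $J$ of volume $o(X^2)$, the sum $\sum_id_i(J)/(1+\mu_i)$ has mean $o(N)$ and independent summands bounded by $2$. Chernoff's bound and a union bound over the $2^N$ sets show that it is $o(N)$ for all such $J$ at once.

For $i\in I$ we have $d_i\le d_i(I)+\Delta_i$. With (A), this gives

$$\sum_{i\in I}\min\{1,d_i/(1+\mu_i)\}=o(N).$$

Fix a large $k$. A vertex of $\mathcal L$ with $d_i<(1+\mu_i)/k$ must have $1+\mu_i\ge k$, and by Chebyshev's inequality this event has probability $O(1/k)$. Hence $|I|\le o(N)+O(N/k)$ in probability. Since $k$ is arbitrary, the lower bound follows.

Finally, suppose that $s_1-s_2=o(Nt)$. In every case above, all but $NS_t^++o(N)$ vertices lie in small components of $G$. Apply (10) with $i=1$, $j=2$, $h=t$, $J=\{k\ge3:\mu_k<L\}$ and

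$$n=\lceil(s_1-s_2)/t\rceil+\lceil\ln^2N\rceil=o(N).$$

Here $\bar m\le LN$, so with high probability vertex $1$ has at most $2n+C\sqrt{LN+D}$ surviving links to $J$. This is $o(N/L)$ if $L$ grows slowly enough. The small components joined to vertex $1$ therefore contain $o(N)$ vertices, and (B) is proved.

We turn to strong link removal, where constants may depend on $C_0$. Put $n_0=\lceil\delta^2N\rceil$ and $b=n_0t$, so that $b\theta_N\le2C_0\delta^2$. For any vertex $i$, including vertex $1$, let $F_i$ count the $k\in V\setminus\{i\}$ with $w_{ik}<b$. We first show that overwhelmingly

$$F_i\le C\delta^2N. \tag{20}$$

Let $\kappa=\lfloor1/(200C_0\delta^2)\rfloor$ and $H=\kappa b$, so that $H\theta_N\le1/100$. By (1), $s_i\ge N/(3\theta_N)$, and hence $\sum_j(w_{ij}-2H)_+\ge s_i/2$. A pair in $V$ has weight below $H$ with canonical probability at most $1/50$. By (7), except with probability $e^{-D}$, every set of $f\ge\delta^2N$ vertices of $V$ meets at most $fN/20$ such pairs.

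Consider a graph with this property and with $F_i=f\ge\delta^2N$. Choose $j$ with multiplicity $(w_{ij}-2H)_+$. Choose distinct $k,l\in V\setminus\{i,j\}$ with $w_{ik}<b$ and $w_{kl}\ge H$, which can be done in at least $fN/2$ ways. Choose $v\in\{b,2b,\dots,H\}$, and pass to

$$W'=W+v\,(E_{ik}+E_{jl}-E_{ij}-E_{kl}).$$

This lowers $F_i$ by exactly one, and there are at least $\kappa fNs_i/4$ choices. Conversely, $W'$ arises at most $N^2s_i$ times, because $w'_{ik}$ determines $v$ and the multiplicity of $j$ is at most $w'_{ij}$. Therefore

$$P(F_i=f)\le\frac{4N}{\kappa f}\,P(F_i=f-1)+e^{-D}.$$

The factor is at most $1/2$ once $f\ge8N/\kappa$, which proves (20). In particular vertex $1$ keeps only $O(\delta^2N)$ links, so we may work on $V$.

Now use (12) with a single shift $h\in\{t,2t,\dots,b-t\}$. By (20), overwhelmingly the counts $A_{i1}$, $A'_{j1}$ and $B_1$ are within a factor $1+O(\delta)$ of $|R_1|$, $|R_1'|$ and $|R_1||R_1'|$. Let $f$ be $\mathbf 1\{h<w_{ij}\le h+t\}$ times an $\mathcal F_{ij}$-measurable indicator. Summing over $h$, together with the trivial term $h=0$, gives

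$$\mathbb E\big|n_0P(1\le w_{ij}\le t\mid\mathcal F_{ij})-P(1\le w_{ij}\le b\mid\mathcal F_{ij})\big|\le C\delta\,P(1\le w_{ij}\le b)+CN^{-9}. \tag{21}$$

Next apply (13) with the single shifts $h=1$ and $h=b+1$, and with $\tau=\delta^3$. The normalizers are $(1+o(1))\delta N$, so $\xi_i,\xi_j'\le2$, and (7) verifies the hypothesis on $B_1$. Define $\omega_i$ as before, for these two shifts and with tolerance $\delta^3$. The argument for (15) gives $\sum_i\mathbb E\omega_i\le C\delta^{-5}$. Moreover,

$$y_iy_j-(y_iy_j)^{b+1}=b(\theta_i+\theta_j)+O(\delta^4).$$

So $P(1\le w_{ij}\le b\mid\mathcal F_{ij})$ is within $C(\delta^3+\mathbb E\omega_i+\mathbb E\omega_j)$ of $b(\theta_i+\theta_j)$ in $L^1$. Combining this with (21), for the targets $p_{ij}=t(\theta_i+\theta_j)$ we obtain

$$\sum_{i<j}\varepsilon_{ij}\le\frac{C(\delta^3N^2+\delta^{-5}N)}{n_0}\le C\delta N.$$

Eq. (14) now gives the coupling in (C).

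The size of the LCC follows from Theorems 3.1 and 3.9 of [5]. They apply in particular to independent edges with probabilities $k(\lambda_i,\lambda_j)/N$, where the types have a limiting law and the kernel $k$ is bounded, continuous and irreducible. They state that the LCC fraction converges to the survival probability of the associated branching process, that this is positive exactly when the integral operator of $k$ has norm greater than $1$, and that the limit is unchanged by adding or deleting $o(N)$ edges.

Our kernel $\lambda+\lambda'$ is irreducible unless $\lambda=0$ almost surely, in which case there are only $o(N)$ edges. Its survival equation is (5). Its operator has range in the span of $1$ and $\lambda$, and its largest eigenvalue is $\langle\lambda\rangle+\sqrt{\langle\lambda^2\rangle}$. This proves (C).

Far above this transition the conclusion of [1] survives the hard constraints. Suppose that the canonical probability of $1\le w_{ij}\le t$ is much larger than $(\ln T)/N$, uniformly over pairs in $V$. Then (7) shows that any two disjoint sets of linear size are joined, so the LCC has $N-o(N)$ vertices.

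In summary, the link removal curves of the WRG extend to the null model that preserves every strength exactly, and they can be computed from eq. (1) without sampling. For weak link removal the solution covers all thresholds $t\ge2$ and all strength sequences with $\ln T\le N^{1/50}$, apart from the effect of one dominant vertex. For strong link removal it covers the transition with bounded expected degrees and the regime far above it. The dominant vertex, the remaining regimes of strong link removal and the critical windows are not treated here.

---

[1] D. Garlaschelli, *The weighted random graph model*, arXiv:0902.0897.

[2] J.-P. Onnela et al., Proc. Natl. Acad. Sci. USA **104**, 7332 (2007).

[3] D. Garlaschelli and M. I. Loffredo, Phys. Rev. Lett. **102**, 038701 (2009).

[4] F. Chung and L. Lu, SIAM J. Discrete Math. **20**, 395 (2006).

[5] B. Bollobás, S. Janson and O. Riordan, Random Struct. Alg. **31**, 3 (2007).

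[6] *WEST: an ergodic algorithm for randomizing weighted networks with fixed strength sequences*, arXiv:2612.28924.

[7] Q. Zhang and D. Garlaschelli, *Ensemble nonequivalence and Bose-Einstein condensation in weighted networks*, arXiv:2012.09998.

[8] M. Molloy and B. Reed, Random Struct. Alg. **6**, 161 (1995).

[9] F. Joos, G. Perarnau, D. Rautenbach and B. Reed, Probab. Theory Relat. Fields **170**, 263 (2018).

[10] C. Greenhill and B. D. McKay, *Asymptotic enumeration of sparse multigraphs with given degrees*, arXiv:1303.4218.

[11] B. D. McKay and J. C. McLeod, *Asymptotic enumeration of symmetric integer matrices with uniform row sums*, arXiv:1108.4496.

[12] A. Barvinok, *Asymptotic estimates for the number of contingency tables, integer flows, and volumes of transportation polytopes*, arXiv:0709.3810.

[13] A. Barvinok, *What does a random contingency table look like?*, arXiv:0806.3910.

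[14] H. Lyu and S. Mukherjee, *Large random matrices with given margins*, arXiv:2407.14942.

[15] S. Chatterjee, P. Diaconis and A. Sly, *Properties of uniform doubly stochastic matrices*, arXiv:1010.6136.

[16] C. Hillar and A. Wibisono, *Maximum entropy distributions on graphs*, arXiv:1301.3321.

[17] A. Liebenau and N. Wormald, *Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph*, arXiv:1702.08373.

[18] M. J. Luczak and C. McDiarmid, Random Struct. Alg. **18**, 31 (2001).
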